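\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\id}{\mathrm{id}}
\newcommand{\e}{\epsilon}
\newcommand{\Hb}{\overline{H}}
\newcommand{\fa}{\mathfrak{a}}

\begin{document}
\title[Central Hopf subalgebras in positive characteristic]
{Central Hopf subalgebras of connected Hopf algebras of finite Gelfand-Kirillov dimension in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

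\begin{abstract}
Let $H$ be a finitely generated connected Hopf algebra of finite Gelfand-Kirillov dimension over an algebraically closed field of characteristic $p>0$. We prove that $H$ is free of finite rank over a central Hopf subalgebra, and hence is a PI algebra, if some Hopf ideal $J$ with $\bigcap_nJ^n=0$ has commutative or cocommutative quotient. This includes every $H$ that is connected graded as an algebra. The same conclusion holds if $H$ is coquasitriangular. For arbitrary $H$ we prove that the quotient by the Hopf center has a finite-dimensional space of primitive elements.
\end{abstract}
\maketitle

\section{Introduction}

Over a field of characteristic $p>0$, the enveloping algebra of a finite-dimensional Lie algebra is a finite module over a central Hopf subalgebra. This theorem of Jacobson \cite{J1} underlies the modular representation theory of Lie algebras. In characteristic zero, Zhuang \cite{Zh} showed that connected Hopf algebras of finite Gelfand-Kirillov dimension (GK-dimension) share the basic ring-theoretic properties of enveloping algebras; see also \cite{BGi,BGZ,ZSL}. One is led to the following question.

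\medskip
\noindent{\bf Question.} Let $H$ be a finitely generated connected Hopf algebra of finite GK-dimension in characteristic $p$. Does $H$ satisfy a polynomial identity? Is it a finite module over a central Hopf subalgebra?
\medskip

The closest earlier work is that of Brown and Zhang \cite{BZ}, where questions of this kind are raised. They prove that iterated Hopf Ore extensions in characteristic $p$ are PI, and that the two-step ones are finite over a central Hopf subalgebra. For cocommutative Hopf algebras of polynomial growth, see \cite{FHT,PP}. The question is also a Hopf-algebraic counterpart of Etingof's question whether filtered deformations of commutative domains in characteristic $p$ are PI \cite{E}.

We answer both parts positively for graded, residually nilpotent and coquasitriangular Hopf algebras. In the rest of the introduction, $H$ is as in the Question and the base field is algebraically closed.

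\begin{theorem}[Theorems \ref{residual} and \ref{coquasi}]\label{first}
The algebra $H$ is a free module of finite rank over a central Hopf subalgebra, and in particular is PI, in each of the following cases:
\begin{enumerate}
\item[\textup{(I)}] $H$ is connected graded as an algebra, or more generally $\bigcap_n(H^+)^n=0$;
\item[\textup{(II)}] $H$ has a Hopf ideal $J$ with $\bigcap_nJ^n=0$ such that $H/J$ is commutative or cocommutative;
\item[\textup{(III)}] $H$ is coquasitriangular.
\end{enumerate}
\end{theorem}

Here $H$ need not be a domain, and the grading in (I) need not be compatible with the comultiplication. In case (I) we also extend a theorem of Zassenhaus \cite{Za} on nilpotent Lie algebras. The \emph{Hopf center} of $H$ is its largest central Hopf subalgebra.

\begin{theorem}[Theorem \ref{simples}]
Suppose that $\bigcap_n(H^+)^n=0$. Then the simple $H$-modules are parametrized by the characters of the Hopf center, and the dimension of each is a power of $p$.
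\end{theorem}

Theorem \ref{first} is deduced from a list of necessary and sufficient conditions for finiteness over the Hopf center (Theorem \ref{criterion}). These rest on the next result, which needs no extra hypothesis.

\begin{theorem}[Theorem \ref{primitive}]\label{third}
Let $Z$ be the Hopf center of $H$. Then the space of primitive elements of $H/HZ^+$ is finite-dimensional.
\end{theorem}

We do not settle the Question for all $H$. Theorem \ref{third} reduces its second part to a problem of Kurosh type, which is stated in Remark \ref{open}.

The method comes from \cite{Zh}. Zhuang estimates growth by locating the powers of a finite-dimensional subcoalgebra inside the coradical filtration, and so compares $H$ with the associated graded Hopf algebra. In characteristic $p$ the two GK-dimensions already differ for $k[x]$ \cite[Example 5.7]{Zh}. We use the estimate in the opposite direction. Polynomial growth of $H$ forces each term of the coradical filtration to grow at most like a power of $\log n$, and this makes the inner derivations by primitive elements algebraic. We also adopt the device, used in \cite[Sections 6 and 8]{Zh}, of enlarging a subalgebra by an element that is primitive relative to it. In the last section it is combined with the argument of Engel's theorem.

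\section{Preliminaries}\label{pre}

The base field $k$ is algebraically closed of characteristic $p>0$. We write $\Delta(h)=h_1\otimes h_2$ for the comultiplication of a Hopf algebra $H$, $\e$ for the counit and $S$ for the antipode. For a subspace $V$ we put $V^+=V\cap\ker\e$. The space of primitive elements is $P(H)$, and the coradical filtration is $\{H_n\}_{n\ge0}$, with $H_{-1}=0$. We call $H$ \textbf{connected} if $H_0=k$. A connected bialgebra is a Hopf algebra, so sub-bialgebras and biideals of a connected Hopf algebra are Hopf subalgebras and Hopf ideals. For these and other standard facts on the coradical filtration see \cite[Chapter 5]{Mo}.

An algebra is \textbf{affine} if it is finitely generated, and an ideal is \textbf{cofinite} if it has finite codimension. A \textbf{$p$-polynomial} is a polynomial $f(t)=\sum_ia_it^{p^i}$. One has $\ad f(x)=f(\ad x)$, and $f(x)$ is primitive whenever $x$ is.

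Let $H$ be connected. For $n\ge1$ let $\delta_n\colon H\to H^{\otimes n}$ be the iterated comultiplication followed by the map $h\mapsto h-\e(h)1$ in each factor. Then
\begin{equation}\label{layers}
\ker\delta_n=H_{n-1},\qquad \delta_n(H_n)\subset P(H)^{\otimes n}.
\end{equation}
In particular, if $P(H)$ is finite-dimensional then so is every $H_n$. A Hopf algebra map out of $H$ is injective if it is injective on $P(H)$. Every non-zero left $H$-comodule contains a non-zero element $b$ with coaction $1\otimes b$.

A \textbf{left coideal subalgebra} is a subalgebra $K$ with $\Delta(K)\subset H\otimes K$. For a linear map $\pi$ defined on $H$, set
\[H^{co\,\pi}=\{h\in H\mid h_1\otimes\pi(h_2)=h\otimes\pi(1)\}.\]
This is a left coideal subalgebra when $\pi$ is a Hopf algebra map. We need the connected case of a theorem of Masuoka.

\begin{proposition}[{\cite[Section 1]{Ma}}]\label{masuoka}
Let $H$ be a connected Hopf algebra.
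\begin{enumerate}
\item[\textup{(I)}] If $K$ is a left coideal subalgebra and $\pi\colon H\to H/HK^+$ is the projection, then $K=H^{co\,\pi}$.
\item[\textup{(II)}] If $H\to Q$ is a surjective Hopf algebra map, then $H$ is an injective right $Q$-comodule.
\end{enumerate}
\end{proposition}

\begin{corollary}\label{cleft}
Let $\pi\colon H\to Q$ be a surjective map of connected Hopf algebras and $N=H^{co\,\pi}$. There is a right $Q$-comodule map $\gamma\colon Q\to H$ with $\gamma(1)=1$, and $H\cong N\otimes Q$ as left $N$-modules.
\end{corollary}
\begin{proof}
By Proposition \ref{masuoka}(II), the unit map $k\to H$ extends to a comodule map $\gamma\colon Q\to H$. Since $Q$ is connected, $\gamma$ is convolution invertible \cite[5.2.10]{Mo}. The second claim is then \cite[7.2.2]{Mo}.
\end{proof}

The sum $Z$ of all central subcoalgebras of a connected Hopf algebra $H$ is a sub-bialgebra, hence the largest central Hopf subalgebra. It is the \textbf{Hopf center} of \cite{An}. We always write $\Hb=H/HZ^+$. By Proposition \ref{masuoka}(I) and Corollary \ref{cleft}, $H$ is a free $Z$-module of rank $\dim_k\Hb$.

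\begin{definition}
A connected Hopf algebra $H$ is \textbf{centrally finite} if $\dim_k\Hb<\infty$.
\end{definition}

The following description of $Z$ is known (compare \cite{An,CK}). We include the short proof.

\begin{lemma}\label{center}
Let $Z(H)$ be the center of the algebra $H$. If $\Delta(x)\in H\otimes Z(H)$, then $x\in Z$.
\end{lemma}
\begin{proof}
Let $X$ be the space of all such $x$. Applying $\e\otimes\id$ gives $X\subset Z(H)$, and coassociativity gives $\Delta(X)\subset H\otimes X$. For $x\in X$ write $\Delta(x)=\sum_iu_i\otimes v_i$ with the $v_i\in X$ linearly independent. For all $h\in H$,
\[0=\Delta([x,h])=\sum_i[u_i,h_1]\otimes v_ih_2.\]
Hence $\sum_i[u_i,h]\otimes v_i=\sum_i[u_i,h_1]\otimes v_ih_2S(h_3)=0$, and each $u_i$ is central. Thus $\Delta(X)\subset Z(H)\otimes X$. It follows that
\[\sum_i\Delta(u_i)\otimes v_i=\sum_iu_i\otimes\Delta(v_i)\in H\otimes Z(H)\otimes H,\]
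so $u_i\in X$. Therefore $X$ is a central subcoalgebra.
\end{proof}

\section{Growth inside the coradical filtration}

In this section $H$ is an affine connected Hopf algebra of finite GK-dimension. Choose a finite-dimensional subcoalgebra $C$ that contains $1$ and generates $H$. Put $C_i=C\cap H_i$ and
\[F_n=\sum_{i_1+\cdots+i_r\le n}C_{i_1}\cdots C_{i_r}.\]
Then $\{F_n\}$ is an exhaustive algebra filtration and a coalgebra filtration, with $F_0=k$. Since $F_n\subset C^n$, there are constants $a,d$ such that $\dim_kF_n\le an^d$ for all $n\ge1$.

\begin{lemma}\label{thin}
For each fixed $\ell\ge0$ we have $\dim_k(H_\ell\cap F_n)=O((\log n)^\ell)$ as $n\to\infty$.
\end{lemma}
\begin{proof}
Let $x_1,\dots,x_m$ be a basis of $P(H)\cap F_n$; we may assume $m\ge1$. The map $\delta_r$ kills products of fewer than $r$ primitive elements, and sends $x_{i_1}\cdots x_{i_r}$ to the sum of all permutations of $x_{i_1}\otimes\cdots\otimes x_{i_r}$. Hence the $2^m$ products $x_{i_1}\cdots x_{i_r}$ with $i_1<\cdots<i_r$ are linearly independent. They lie in $F_{mn}$, and $m\le an^d$. So
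\[2^m\le a(mn)^d\le a(an^{d+1})^d,\]
and $m=O(\log n)$. By \eqref{layers}, $\delta_\ell$ embeds $(H_\ell\cap F_n)/(H_{\ell-1}\cap F_n)$ in $(P(H)\cap F_n)^{\otimes\ell}$. The lemma follows by induction on $\ell$.
\end{proof}

\begin{proposition}\label{algebraic}
\begin{enumerate}
\item[\textup{(I)}] Every finitely generated Lie subalgebra of $P(H)$ is finite-dimensional.
\item[\textup{(II)}] For every $x\in P(H)$ there is a non-zero $p$-polynomial $f$ such that $f(x)$ is central in $H$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $X\subset P(H)$ and $W_0\subset H$ be finite-dimensional subspaces, and define $W_{j+1}=W_j+[X,W_j]$. Choose $e$ and $\ell$ with $X\subset F_e$ and $W_0\subset H_\ell\cap F_e$. For $x\in X$, the map $\ad x$ is a coderivation that kills $1$ and takes values in $H^+$. So it preserves $\ker\delta_{\ell+1}=H_\ell$, and therefore
\[W_j\subset H_\ell\cap F_{e(j+1)}.\]
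By Lemma \ref{thin}, $\dim_kW_j<j$ for large $j$. Hence $W_j=W_{j+1}$ for some $j$, and $W=W_j$ is a finite-dimensional $\ad X$-stable space containing $W_0$.

Taking $W_0=X$ proves (I). For (II), take $X=kx$ and $W_0=C$. The restrictions to $W$ of the maps $(\ad x)^{p^i}$ are linearly dependent, so $\ad f(x)$ vanishes on $W$ for some non-zero $p$-polynomial $f$. Since $W$ generates $H$, the element $f(x)$ is central.
\end{proof}

We need a chain condition as an auxiliary step. It is obtained from the augmentation filtration, as in the growth theory of residually $p$ groups \cite{Gr}.

\begin{lemma}\label{acc}
The algebra $H$ is left and right noetherian, and it satisfies the ascending chain condition on left coideal subalgebras.
\end{lemma}
\begin{proof}
Let $A=\bigoplus_nF_n/F_{n-1}$. This is an affine graded Hopf algebra with $A(0)=k$, generated in degrees at most $e$, say. Let $I=A^+$ and $B=\bigoplus_jI^j/I^{j+1}$. The bialgebra $B$ is generated by the finite-dimensional space $I/I^2$, which consists of primitive elements. So $B$ is an affine connected Hopf algebra. Since $I^{n+1}$ contains $A(m)$ for all $m>en$, we have $\dim_kA/I^{n+1}\le\dim_kF_{en}$. Thus $B$ has finite GK-dimension. By Proposition \ref{algebraic}(I) applied to $B$, it is a quotient of the enveloping algebra of a finite-dimensional Lie algebra, and so is noetherian.

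The $I$-adic filtration is finite on each $A(n)$. So a strictly ascending chain of graded one-sided ideals of $A$ gives one in $B$. In the same way, a strictly ascending chain of one-sided ideals of $H$ gives a graded one in $A$. Hence $H$ is noetherian. By Proposition \ref{masuoka}(I), a left coideal subalgebra $K$ is determined by the left ideal $HK^+$, which gives the last claim.
\end{proof}

In particular the Hopf center $Z$, being the directed union of its affine Hopf subalgebras, is affine.

\begin{corollary}\label{finiteP}
If every element of $P(H)$ is algebraic over $k$, then $\dim_kP(H)<\infty$.
\end{corollary}
\begin{proof}
By Lemma \ref{acc}, the subalgebra $K$ generated by $P(H)$ is generated by finitely many primitive elements. By Proposition \ref{algebraic}(I) these lie in a finite-dimensional Lie subalgebra of $P(H)$. The ordered monomials in a basis of this Lie algebra span $K$. The basis elements are algebraic, so $\dim_kK<\infty$.
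\end{proof}

\section{Primitive elements modulo the Hopf center}

We keep the assumptions of the previous section. Let $\pi\colon H\to\Hb$ be the projection and let $\rho=(\id\otimes\pi)\Delta\colon H\to H\otimes\Hb$. This is an algebra map, and by Proposition \ref{masuoka}(I),
\begin{equation}\label{coinv}
Z=\{h\in H\mid\rho(h)=h\otimes1\}.
\end{equation}
A \textbf{lift} of $y\in P(\Hb)$ is an element $x\in H$ with $\rho(x)=x\otimes1+1\otimes y$. Every $y$ has a lift, namely $\gamma(y)$ with $\gamma$ as in Corollary \ref{cleft}.

\begin{lemma}\label{lift}
Let $x$ be a lift of $y\in P(\Hb)$.
\begin{enumerate}
\item[\textup{(I)}] If $y$ is central in $\Hb$, then $x^q$ is central in $H$ for some power $q$ of $p$.
\item[\textup{(II)}] If $x$ is central in $H$, then $y=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(I) Let $D=\ad x$. Since $y$ is central, $\rho D=(D\otimes\id)\rho$. Put $H^{(n)}=\rho^{-1}(H\otimes\Hb_n)$. These subspaces exhaust $H$, and $H^{(-1)}=0$.

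Let $h\in H^{(n)}$ and let $u$ be the image of $\rho(h)$ in $H\otimes(\Hb_n/\Hb_{n-1})$. For $b\in\Hb_n$ we have $\Delta(b)\equiv1\otimes b$ modulo $\Hb\otimes\Hb_{n-1}$. So the identity $(\rho\otimes\id)\rho=(\id\otimes\Delta)\rho$ and \eqref{coinv} show that $u\in Z\otimes(\Hb_n/\Hb_{n-1})$. As $D(Z)=0$, we get $(D\otimes\id)(u)=0$, that is, $D(h)\in H^{(n-1)}$. Thus $D$ is locally nilpotent. For a large power $q$ of $p$, the derivation $\ad x^q=D^q$ kills the generating space $C$, so $x^q$ is central.

(II) Let $w=\Delta(x)-1\otimes x$. Since $(\id\otimes\rho)\Delta=(\Delta\otimes\id)\rho$,
\[(\id\otimes\rho)(w)=\Delta(x)\otimes1+1\otimes1\otimes y-1\otimes\rho(x)=w\otimes1.\]
By \eqref{coinv}, $w\in H\otimes Z$. Hence $\Delta(x)\in H\otimes Z(H)$, and $x\in Z$ by Lemma \ref{center}. So $\rho(x)=x\otimes1$ and $y=0$.
\end{proof}

\begin{theorem}\label{primitive}
Let $H$ be an affine connected Hopf algebra of finite GK-dimension. Then $\dim_kP(\Hb)<\infty$.
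\end{theorem}
\begin{proof}
The Hopf algebra $\Hb$ is again affine, connected and of finite GK-dimension. Let $y\in P(\Hb)$. By Proposition \ref{algebraic}(II), $f(y)$ is central in $\Hb$ for some non-zero $p$-polynomial $f$. Let $x$ be a lift of $f(y)$. By Lemma \ref{lift}(I), $x^q$ is central for some power $q$ of $p$. Now $x^q$ is a lift of $f(y)^q$, so $f(y)^q=0$ by Lemma \ref{lift}(II). Thus every element of $P(\Hb)$ is algebraic, and Corollary \ref{finiteP} applies.
\end{proof}

\section{Solvable coideal subalgebras}

Let $H$ be a connected Hopf algebra. For a left coideal subalgebra $K$, put
\[P_K(H)=\{z\in H\mid\Delta(z)-1\otimes z\in H\otimes K\}.\]
If $z\in P_K(H)$, the subalgebra $K\langle z\rangle$ generated by $K$ and $z$ is again a left coideal subalgebra. If $N\supsetneq K$ is a left coideal, then $N\cap P_K(H)$ is strictly larger than $K$, because the comodule $N/K$ has a non-zero coinvariant element.

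\begin{definition}
An element $z$ is \textbf{$K$-normal} if $z\in P_K(H)$ and $[z,K]\subset K$. A left coideal subalgebra $N$ is \textbf{solvable} if there is a chain
\[k=K^{(0)}\subset K^{(1)}\subset\cdots\subset K^{(r)}=N,\qquad K^{(i)}=K^{(i-1)}\langle z_i\rangle,\]
in which each $z_i$ is $K^{(i-1)}$-normal.
\end{definition}

The image of a solvable left coideal subalgebra under a map of connected Hopf algebras is solvable. For graded Hopf algebras, chains of a similar kind are constructed from Lyndon words in \cite{ZSL,LZ}. We shall not use those constructions.

\begin{lemma}\label{step}
Suppose that $\dim_kP(H)<\infty$. If $K$ is a finite-dimensional left coideal subalgebra and $z$ is $K$-normal, then $K\langle z\rangle$ is finite-dimensional. Consequently every solvable left coideal subalgebra of $H$ is finite-dimensional.
\end{lemma}
\begin{proof}
Write $\Delta(z)=v+w$ with $v=1\otimes z$ and $w\in H\otimes K$. By Jacobson's formula \cite[V.7]{J2}, $(v+w)^p-v^p-w^p$ is a linear combination of iterated commutators in $v$ and $w$, each involving $w$. These lie in $H\otimes K$, since that subalgebra is stable under $\ad v$. Hence $z^p\in P_K(H)$. Also $[z^p,K]=(\ad z)^p(K)\subset K$. So $z^p$ is $K$-normal, and by induction $z^{p^i}\in P_K(H)$ for all $i$.

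Choose $c$ with $K\subset H_c$. Then $P_K(H)\subset H_{c+1}$, which is finite-dimensional by \eqref{layers}. Therefore $z$ is algebraic, and $K\langle z\rangle=\sum_jKz^j$ is finite-dimensional.
\end{proof}

\begin{lemma}\label{automatic}
Let $H$ be affine of finite GK-dimension and let $N$ be a left coideal subalgebra. Suppose that $[N\cap P_K(H),K]\subset K$ for every left coideal subalgebra $K\subset N$. Then $N$ is solvable.
\end{lemma}
\begin{proof}
By Lemma \ref{acc} there is a maximal solvable left coideal subalgebra $K$ contained in $N$. If $K\ne N$, there is $z\in N\cap P_K(H)$ outside $K$. It is $K$-normal by hypothesis, and $K\langle z\rangle$ contradicts maximality.
\end{proof}

\begin{proposition}\label{solvable}
Let $H$ be affine of finite GK-dimension. If $H$ is a finitely generated left module over a solvable left coideal subalgebra $N$, then $H$ is centrally finite.
\end{proposition}
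\begin{proof}
The image of $N$ in $\Hb$ is solvable, so it is finite-dimensional by Theorem \ref{primitive} and Lemma \ref{step}. Since $\Hb$ is a finitely generated module over this image, $\dim_k\Hb<\infty$.
\end{proof}

\section{Centrally finite Hopf algebras}

\textbf{In this section $H$ is an affine connected Hopf algebra of finite GK-dimension, except in Example \ref{sharp}.} Our last ingredient is the following finiteness theorem, which is proved in Section \ref{last}.

\begin{theorem}\label{kurosh}
Suppose that $\dim_kP(H)<\infty$ and that some cofinite Hopf ideal of $H$ contains no non-zero idempotent. Then $\dim_kH<\infty$.
\end{theorem}

For a finite-dimensional $H$-module $M$, put
\[\fa(M)=\bigcap_{m\ge0}\Ann_H(M^{\otimes m}).\]
This is the annihilator of the sub-bialgebra of the finite dual $H^\circ$ generated by the matrix coefficients of $M$. So it is a Hopf ideal, and $H/\fa(M)$ is the Hopf image of $M$ in the sense of \cite{BB}.

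\begin{corollary}\label{image}
If some cofinite Hopf ideal $I$ annihilates all composition factors of $M$, then $\fa(M)$ is cofinite and $I$ has nilpotent image in $H/\fa(M)$.
\end{corollary}
\begin{proof}
Let $Q=H/\fa(M)$. A primitive element of $Q$ that kills $M$ kills every $M^{\otimes m}$, and so is zero. Hence $\dim_kP(Q)\le(\dim_kM)^2$. Each $M^{\otimes m}$ has a finite filtration whose factors are tensor products of $H/I$-modules, so $I$ acts nilpotently on it. An idempotent in the image of $I$ in $Q$ therefore kills every $M^{\otimes m}$, and is zero. By Theorem \ref{kurosh}, $Q$ is finite-dimensional. An ideal of a finite-dimensional algebra without non-zero idempotents is nilpotent.
\end{proof}

\begin{proposition}\label{separate}
Let $\fa_1\supset\fa_2\supset\cdots$ be cofinite Hopf ideals of $H$ with zero intersection. Then $\fa_n\subset HZ^+$ for some $n$. In particular $H$ is centrally finite.
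\end{proposition}
\begin{proof}
Let $\pi_n\colon H\to H/(\fa_n+HZ^+)$ be the projection and let $N=\bigcap_nH^{co\,\pi_n}$. Apply Proposition \ref{masuoka}(I) to the image of $Z$ in $H/\fa_n$. It shows that the image of $N$ in $H/\fa_n$ lies in the image of $Z$. Hence $[N,H]\subset\bigcap_n\fa_n=0$. So $N$ is a central left coideal, and $N\subset Z$ by Lemma \ref{center}.

Let $P_n$ be the kernel of the map $P(\Hb)\to H/(\fa_n+HZ^+)$. If $y\in\bigcap_nP_n$, then any lift of $y$ lies in $N\subset Z$, so $y=0$. The $P_n$ form a descending chain in $P(\Hb)$, which is finite-dimensional by Theorem \ref{primitive}. So $P_n=0$ for some $n$. Then $\Hb\to H/(\fa_n+HZ^+)$ is injective, which is the claim.
\end{proof}

\begin{theorem}\label{criterion}
The following statements are equivalent:
\begin{enumerate}
\item[\textup{(I)}] $H$ is centrally finite;
\item[\textup{(II)}] $H$ is a finitely generated left module over a solvable left coideal subalgebra;
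\item[\textup{(III)}] $H$ has a descending chain of cofinite Hopf ideals with zero intersection;
\item[\textup{(IV)}] $H$ has a Hopf ideal $J$ such that $\bigcap_nJ^n=0$ and $H/J$ is centrally finite.
\end{enumerate}
\end{theorem}
\begin{proof}
The Hopf center is solvable by Lemma \ref{automatic}, so (I) implies (II). Also (I) implies (IV), with $J=0$. By Propositions \ref{solvable} and \ref{separate}, each of (II) and (III) implies (I). It remains to deduce (III) from (IV). Let $Q=H/J$ and let $Y$ be the Hopf center of $Q$. Since $Q$ is a finite module over the affine central subalgebra $Y$, it is PI and its simple modules are finite-dimensional.

We first show that each non-zero $h\in H$ acts non-trivially on a finite-dimensional module whose composition factors are $Q$-modules. Choose $n$ with $h\notin J^n$, and a left ideal $L\supset J^n$ maximal with respect to $h\notin L$. Every non-zero submodule of $M=H/L$ contains $h+L$, so $M$ has an essential simple submodule. The ring $H/J^n$ is PI, and it is noetherian by Lemma \ref{acc}, so it is fully bounded noetherian \cite[13.6.6]{MR}. Over such a ring a finitely generated module with essential socle has finite length \cite{Jat}. The composition factors of $M$ are killed by $J$. Hence $M$ is finite-dimensional, and $hM\ne0$.

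Next, let $M$ be any finite-dimensional $H$-module whose composition factors are $Q$-modules. We claim that $\fa(M)$ is cofinite. The algebra $Y$ acts on these factors by finitely many characters. Let $\Gamma$ be the group they generate under convolution. If $E$ is a finite-dimensional subcoalgebra that contains $1$ and generates $Y$, then $\Gamma$ embeds in $1+\operatorname{rad}E^*$, a nilpotent group of finite exponent. So $\Gamma$ is finite, and $\mathfrak b=\bigcap_{\chi\in\Gamma}\ker\chi$ is a cofinite Hopf ideal of $Y$. The preimage of $Q\mathfrak b$ in $H$ is a cofinite Hopf ideal that kills the composition factors of $M$. The claim follows from Corollary \ref{image}.

Finally, each $F_n$ is finite-dimensional. Taking finite direct sums, we obtain modules $M_1,M_2,\dots$ of the above kind such that $M_n$ is a summand of $M_{n+1}$ and $F_n\cap\Ann_H(M_n)=0$. The ideals $\fa(M_n)$ satisfy (III).
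\end{proof}

To apply (IV) we need the cocommutative case.

\begin{lemma}\label{cocommutative}
If $H$ is cocommutative, then it is centrally finite.
\end{lemma}
\begin{proof}
By Theorem \ref{primitive}, $s=\dim_kP(\Hb)$ is finite. Let $\mathfrak m=\{\xi\in\Hb^*\mid\xi(1)=0\}$. Since $\Hb$ is cocommutative, it has a Verschiebung \cite{HS}. This is a semilinear ring endomorphism $V$ with $\xi^p(h)=\xi(Vh)^p$ for all $\xi\in\Hb^*$ and $h\in\Hb$.

If $p^r>n$, then $\xi^{p^r}$ vanishes on $\Hb_n$ for all $\xi\in\mathfrak m$, so $V^r(\Hb_n)\subset k$. As $\Hb$ is affine, $V^r(\Hb)\subset k$ for some $r$. Thus $\xi^{p^r}=0$ for all $\xi\in\mathfrak m$. For each $n$, the commutative algebra $(\Hb_n)^*$ is generated by the images of $s$ elements of $\mathfrak m$. Hence $\dim_k\Hb_n\le p^{rs}$ for all $n$.
\end{proof}

\begin{theorem}\label{residual}
Suppose that $H$ has a Hopf ideal $J$ such that $\bigcap_nJ^n=0$ and $H/J$ is commutative or cocommutative. Then $H$ is centrally finite. In particular this holds if $\bigcap_n(H^+)^n=0$, and hence if $H$ has an algebra grading $H=\bigoplus_{i\ge0}H(i)$ with $H(0)=k$.
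\end{theorem}
\begin{proof}
A commutative Hopf algebra is its own Hopf center. So the first claim follows from Theorem \ref{criterion} and Lemma \ref{cocommutative}. For the second, take $J=H^+$. In the graded case, the ideal $\mathfrak n=\bigoplus_{i>0}H(i)$ is the kernel of a character $\chi$, and $\bigcap_n\mathfrak n^n=0$. The algebra automorphism $h\mapsto h_1\chi(h_2)$ maps $\mathfrak n$ onto $H^+$. Hence $\bigcap_n(H^+)^n=0$.
\end{proof}

\begin{theorem}\label{simples}
Suppose that $\bigcap_n(H^+)^n=0$. Then $\Hb$ is a local algebra whose dimension is a power of $p$. For each character $\chi$ of $Z$ there is, up to isomorphism, exactly one simple $H$-module on which $Z$ acts by $\chi$. Every simple module arises in this way, and its dimension is a power of $p$.
\end{theorem}
\begin{proof}
The modules $M_n=H/(H^+)^n$ are finite-dimensional. By Corollary \ref{image} with $I=H^+$, the algebras $H/\fa(M_n)$ are finite-dimensional and local. The ideals $\fa(M_n)\subset(H^+)^n$ descend and have zero intersection. By Proposition \ref{separate}, $\Hb$ is a quotient of some $H/\fa(M_n)$, so it is local.

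The graded Hopf algebra associated with the coradical filtration of $\Hb$ is commutative \cite[Section 6]{Zh} and local. It is therefore the coordinate ring of a finite connected group scheme, and its dimension is a power of $p$ \cite[14.4]{W}.

Since $H$ is finite over the affine algebra $Z$, each simple module is finite-dimensional and $Z$ acts on it by a character. For any character $\chi$, the algebra $H_\chi=H/H\ker\chi$ has dimension $\dim_k\Hb$, so it has a simple module. Let $M$ and $M'$ be two such modules. Let $H$ act on $\Hom_k(M,M')$ by $(h\cdot f)(m)=h_1f(S(h_2)m)$. An element $z\in Z$ acts by $\chi(z_1)\chi(Sz_2)=\e(z)$, so this is an $\Hb$-module. As $\Hb$ is local, it has a non-zero invariant element, which is an $H$-linear map $M\to M'$. Hence $M\cong M'$.

Thus $H_\chi$ has a single simple module, of dimension $r$ say. So it is an algebra of $r\times r$ matrices over a local algebra, and $r^2$ divides $\dim_k\Hb$.
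\end{proof}

Recall that $H$ is \textbf{coquasitriangular} if it has a bilinear form $\beta$ with $\beta(a,1)=\beta(1,a)=\e(a)$ and
\begin{gather}
\beta(ab,c)=\beta(a,c_1)\beta(b,c_2),\qquad \beta(a,bc)=\beta(a_1,c)\beta(a_2,b),\label{pairing}\\
\beta(a_1,b_1)\,a_2b_2=b_1a_1\,\beta(a_2,b_2).\label{braided}
\end{gather}

\begin{theorem}\label{coquasi}
If $H$ is coquasitriangular, then it is centrally finite.
\end{theorem}
\begin{proof}
By \eqref{pairing}, $\fa=\{a\mid\beta(a,H)=0\}$ is a Hopf ideal. Let $\pi\colon H\to Q=H/\fa$ be the projection. For $x\in P(Q)$, the functional $\beta(x,-)$ vanishes on $k+(H^+)^2$. So $P(Q)$ embeds in the finite-dimensional space $(H^+/(H^+)^2)^*$. By \eqref{layers} and \eqref{pairing}, $\beta((H^+)^{n+1},H_n)=0$ for all $n$. Hence $\bigcap_n(Q^+)^n=0$, and $Q^+$ contains no non-zero idempotent. By Theorem \ref{kurosh}, $Q$ is finite-dimensional. By Corollary \ref{cleft}, $H$ is a finitely generated left module over $N=H^{co\,\pi}$.

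For $a\in N$, the right-hand side of \eqref{braided} is $ba$. Let $K\subset N$ be a left coideal subalgebra, let $b\in K$ and let $z\in N\cap P_K(H)$. Write $\Delta(z)=1\otimes z+\sum_iu_i\otimes v_i$ with $v_i\in K$. Since $\Delta(b)\in H\otimes K$,
\[bz=zb+\sum_i\beta(u_i,b_1)\,v_ib_2\in zb+K.\]
So $N$ is solvable by Lemma \ref{automatic}, and Proposition \ref{solvable} applies.
\end{proof}

In characteristic zero, connected coquasitriangular Hopf algebras are classified in \cite{EG}, and cocycle twists of unipotent groups are studied in \cite{BGe}. For the latter we obtain the following in characteristic $p$.

\begin{corollary}
Let $U$ be a unipotent affine group scheme of finite type over $k$. Every Hopf $2$-cocycle twist of $\mathcal O(U)$ is centrally finite.
\end{corollary}
\begin{proof}
Twisting changes neither the coalgebra nor the powers $C^n$ of a subcoalgebra $C$. So the twist is connected, affine and of finite GK-dimension. A twist of a commutative Hopf algebra is coquasitriangular.
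\end{proof}

\begin{example}\label{sharp}
The standing hypotheses matter. In characteristic zero, the enveloping algebra of the Heisenberg Lie algebra is connected graded and is not PI. In characteristic $p$, the distribution algebra of $SL_2$ is connected, cocommutative and of GK-dimension zero. It is not affine, and it is not PI, because its simple modules have unbounded dimension. The group algebra of the discrete Heisenberg group is affine, pointed and of GK-dimension four, and it is not PI either.
\end{example}

\begin{remark}\label{open}
We do not know whether every $H$ is centrally finite. That statement is equivalent to the following one: \emph{an affine connected Hopf algebra of finite GK-dimension with a finite-dimensional space of primitive elements is finite-dimensional.} One direction follows by applying Theorem \ref{primitive}. The other holds because the Hopf center is solvable, so that Lemma \ref{step} applies to it. By Theorem \ref{kurosh}, every cofinite Hopf ideal of a counterexample to the italicized statement would contain a non-zero idempotent.
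\end{remark}

\section{Proof of Theorem \ref{kurosh}}\label{last}

The proof constructs an ascending chain of finite-dimensional coideal subalgebras. The following analogue of Engel's theorem allows the chain to be continued.

\begin{lemma}\label{engel}
Let $H$ be a connected Hopf algebra. Let $k=K^{(0)}\subset\cdots\subset K^{(r)}=K$ be a chain with $K^{(i)}=K^{(i-1)}\langle z_i\rangle$, where each $z_i$ is $K^{(i-1)}$-normal and nilpotent. If $N\supsetneq K$ is a left coideal subalgebra, then $N^+$ contains a $K$-normal element that is not in $K$.
\end{lemma}
\begin{proof}
The space $B=N/K$ is a $K$-bimodule and a left $H$-comodule. Its coaction $\lambda$ satisfies
\[\lambda(ubv)=\Delta(u)\lambda(b)\Delta(v)\qquad(u,v\in K,\ b\in B),\]
where $H\otimes B$ is regarded as a bimodule over $H\otimes K$. For $0\le i\le r$, put
\[B_i=\{b\in B\mid\lambda(b)=1\otimes b,\ \ ub=bu\text{ for all }u\in K^{(i)}\}.\]
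We show by induction that $B_i\ne0$. For $i=0$ this holds because $H$ is connected.

Let $i\ge1$ and $b\in B_{i-1}$. Write $\Delta(z_i)=1\otimes z_i+w$ with $w\in H\otimes K^{(i-1)}$. Then $w$ commutes with $1\otimes b$, so
\[\lambda([z_i,b])=[\Delta(z_i),1\otimes b]=1\otimes[z_i,b].\]
For $u\in K^{(i-1)}$ we have $[u,z_i]\in K^{(i-1)}$, so
\[[u,[z_i,b]]=[[u,z_i],b]+[z_i,[u,b]]=0.\]
Hence $\ad z_i$ preserves $B_{i-1}$. It is nilpotent on $B$ because $z_i$ is nilpotent. Its kernel on $B_{i-1}$ is $B_i$, which is therefore non-zero.

Choose $z\in N^+$ representing a non-zero element of $B_r$. Then $z\notin K$, $\Delta(z)-1\otimes z\in H\otimes K$ and $[z,K]\subset K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{kurosh}]
Let $J$ be a cofinite Hopf ideal without non-zero idempotents. Let $\pi\colon H\to H/J$ be the projection and $N=H^{co\,\pi}$. By Corollary \ref{cleft} it is enough to show that $N$ is finite-dimensional. For $h\in N$ we have $\pi(h)=\e(h)1$, so $N^+\subset J$. Moreover, every algebraic element $z\in J$ is nilpotent. Otherwise the finite-dimensional algebra $zk[z]\subset J$ would contain a non-zero idempotent.

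Suppose that $N$ is infinite-dimensional. We construct finite-dimensional left coideal subalgebras $k=K^{(0)}\subsetneq K^{(1)}\subsetneq\cdots$ of $H$, contained in $N$, whose steps are as in Lemma \ref{engel}. Assume that $K^{(r)}$ has been constructed. Since $K^{(r)}\ne N$, that lemma gives a $K^{(r)}$-normal element $z_{r+1}\in N^+$ outside $K^{(r)}$. By Lemma \ref{step}, $K^{(r+1)}=K^{(r)}\langle z_{r+1}\rangle$ is finite-dimensional. In particular $z_{r+1}$ is an algebraic element of $J$, so it is nilpotent and the construction continues. The resulting infinite chain contradicts Lemma \ref{acc}.
\end{proof}

\end{document}
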